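\documentclass[aps,twocolumn,prl,floatfix,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\id}{I}
\newcommand{\nx}[1]{\|#1\|_{\times}}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}

\begin{document}
\title{Exact Sachdev-Ye-Kitaev interactions from the Hubbard model:\\
Kinetic driving at the optimal energy scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the hopping of a Hubbard chain generates quartic couplings that resemble those of the
Sachdev-Ye-Kitaev (SYK) model. In this work we show that the resemblance can be made exact, and
determine the cost in energy scale. For bosons or spinless fermions on $L$ sites of a static
parabolic trap, with constant interaction $U$, a single global modulation of the hopping produces a
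prescribed sample of the dense Gaussian SYK model as its high-frequency effective Hamiltonian.
The SYK coupling obtained is of order $U/L$, a factor of at least $\sqrt{L/\ln L}$ in scaling above any
scheme that assembles the couplings term by term. We also prove that this order is optimal: no
single-particle drive, whatever its range, strength or frequency, can follow the dynamics of a
typical sample with a parametrically larger coupling. The two bounds match up to a numerical
constant.
\end{abstract}
\maketitle

\textit{Introduction ---}
The Sachdev-Ye-Kitaev (SYK) model \cite{SY,review} is a solvable setting for strange metals,
many-body chaos and holography. Its $L$ modes are coupled by of order $L^4$ independent random
amplitudes, whereas the interactions available in the laboratory are local and have very few
parameters. Cold-atom proposals address this mismatch with molecular states \cite{danshita}, flat
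bands \cite{kagome}, or rapid cycling through low-rank interactions in a cavity \cite{cavity}. In
the last approach the distribution of a coupling tends to a Gaussian as more patterns are added.

A particularly economical route was proposed by Creffield, Sols, Schir\`o and Goldman \cite{CSSG}.
It relies on kinetic driving \cite{kinetic}, where the hopping of a Hubbard model oscillates about
zero and leaves a purely quartic effective Hamiltonian. For small Bose-Hubbard rings they found
numerically that the spectral form factor and out-of-time-order correlators have the SYK form.
As they point out, however, the effective couplings are deterministic and non-Gaussian, and they
decay with distance. This leaves open whether a driven Hubbard chain can produce the SYK
Hamiltonian itself, and how strong that Hamiltonian can be.

General results on quantum control do not settle the second question. Globally driven Hubbard
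superlattices are universal \cite{hu}, but the Lie-algebraic proof does not bound the time needed.
Time-optimal Hamiltonian engineering is a convex problem \cite{haeberlen,wocjan}, and has recently
been developed for fermions \cite{kum,friese}. The pulses used there are on-site phases, which
reweight existing couplings and do not create new ones.

In this work we answer both questions. We show that kinetic driving in a static trap realizes
every two-body Hamiltonian within an explicit ball, and that this ball contains typical SYK
samples with coupling $\cJ\propto U/L$. We then prove a matching bound that does not rely on a
high-frequency expansion. The results cover bosons and fermions, with real or complex couplings.
Complete proofs are given in the End Matter.

\textit{Model ---}
We consider $N$ bosons ($s=1$) or spinless fermions ($s=-1$) on an open chain of $L\ge5$ sites,
\begin{align}
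H(t)={}&-J(t)\sum_{j=1}^{L-1}\big(a_{j+1}^\dagger a_j+\mathrm{H.c.}\big)\nonumber\\
&+\frac{\Delta}{2}\sum_{j=1}^L j(j-1)\,n_j+U\hat V .
\label{hubbard}
\end{align}
Here $\hat V=\sum_j a_j^\dagger a_j^\dagger a_ja_j$ for bosons and $\hat V=2\sum_jn_jn_{j+1}$ for
fermions. The trap $\Delta$ and the interaction $U$ are constant, so that $J(t)$ is the only
control. We take $U>0$, although its sign plays no role.

Let $X$ be the swap on $\mathbb C^L\otimes\mathbb C^L$, and let $\Pi=(\id+sX)/2$. A two-body
Hamiltonian is specified by a Hermitian matrix $K=\Pi K\Pi$ through
\begin{equation}
\hat K=\sum_{ijkl}K_{ij;kl}\,a_i^\dagger a_j^\dagger a_la_k .
\label{twobody}
\end{equation}
In the SYK model the $K_{ij;kl}$ are centered Gaussians, real or complex, that are independent
apart from exchange symmetry and Hermiticity. Those not forced to vanish satisfy
\begin{equation}
\E|K_{ij;kl}|^2=\gamma^2/8,\qquad \gamma=\cJ L^{-3/2}.
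\label{syk}
\end{equation}
This is the usual normalization, in which $\cJ$ sets the relaxation rate. The real bosonic case is
the target of Ref.~\cite{CSSG}.

The Hubbard interaction has a common form for the two statistics. Set $r=1$ for bosons and $r=2$
for fermions. A rank-$r$ projector $p$ on $\mathbb C^L$, which we call a \emph{block}, defines the
rank-one projector $B(p)=\Pi(p\otimes p)$. The matrix $V$ of $\hat V$ is the sum of $B(p)$ over all
sites for bosons, and over all bonds for fermions. In both cases $V$ is a projector of rank at most
$L$.

Every $K$ splits uniquely as
\begin{equation}
K=K_0+\Pi(A\otimes\id)\Pi,\qquad \tr_2K_0=0 ,
\label{split}
\end{equation}
where $\tr_2$ is the partial trace. We call $K_0$ the \emph{traceless} part. At fixed $N$ the second
term acts as the one-body operator $(N-1)\sum_{ij}A_{ij}a_i^\dagger a_j$, which a drive can supply
directly.

In the frame that follows a single-particle drive, $V$ becomes
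$V_u=(u\otimes u)V(u\otimes u)^\dagger$ for a time-dependent unitary $u$. The traceless part of the
high-frequency effective Hamiltonian is a time average, and so it lies in $U\mathcal C$, where
\begin{equation}
\mathcal C=\mathrm{conv}\{(V_u)_0:\ u\in\mathrm U(L)\}.
\end{equation}
We say that $K$ is \emph{realizable} if $K_0\in U\mathcal C$.

This term is justified because $J(t)$ alone reaches every such $K$. The trap gives bond $j$ its own
resonance frequency $j\Delta$. As in momentum-space lattices \cite{gadway}, the zero-mean waveform
\begin{equation}
J(t)=-\sum_{j=1}^{L-1}\big(z_je^{-ij\Delta t}+\mathrm{c.c.}\big)
\label{wave}
\end{equation}
therefore induces an independent complex hopping $z_j$ on each bond. Short pulses of this form
take the system through at most $L^4$ frames per period $T$, and $J=0$ between the pulses.
The one-period propagator $F$ then obeys, up to a global phase,
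\begin{equation}
\|F^n-e^{-i\hat KnT}\|\le nT\Big[\Lambda^2T+2\eta\Lambda+\frac{32\pi^3(NLS)^2}{\eta\Delta T^2}\Big].
\label{error}
\end{equation}
Here $\eta$ is the fraction of the period occupied by pulses, $S=O(L^5)$ is their number, and
$\Lambda=O(N^2(U+\|K\|))$. The error is made arbitrarily small by choosing $T$ and $\eta$ small and
then $\Delta$ large. All three are polynomial in $L$, $N$, the evolution time and the accuracy.

\textit{Results ---}
The natural measure of the size of a target is its largest expectation value in a product of two
normalized orbitals,
\begin{equation}
\nx{K}=\max_{|x|=|y|=1}|\langle x\otimes y|K|x\otimes y\rangle| .
\end{equation}

\smallskip
\noindent\textbf{Theorem 1.} \emph{For every $L\ge5$, any two-body Hamiltonian with}
\begin{equation}
\nx{K_0}\le\frac{U}{128L^2}
\label{ball}
\end{equation}
\emph{is realizable. In particular, an SYK sample with}
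\begin{equation}
\cJ\le\frac{U}{640L}
\label{lower}
\end{equation}
\emph{is realizable with probability at least $1-2e^{-L/2}$.}
\smallskip

All the couplings are reproduced, including those with repeated indices. Any exceptional sample is
realizable as well, at a smaller $\cJ$. The spectrum and correlation functions of the effective
model are thus those of the chosen sample, at every temperature and with no fitted rescaling of
time.

The proof has two steps. We first load a single block with random orbitals, which are delocalized
over the chain and correlated with the target. Its average is an isotropic interaction plus a
prescribed traceless term of size $L^{-3}$. We then show that a number of blocks proportional to
$L$ can do this simultaneously. The difficulty is that their orbitals must be orthogonal, and that
the interaction cannot be reversed or switched off on the remaining sites. Both effects can be
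compensated exactly. The second statement follows because an SYK sample has $\nx{K_0}\le5\cJ/L$
with the stated probability.

If a relative error $\epsilon$ in the Frobenius norm $\nF{\cdot}$ is acceptable, fewer frames are
needed. Drawing $R$ of them independently from the exact protocol gives a mean square error of at
most $U^2L/R$. Since $\nF{K_0}^2\simeq\cJ^2L/8$, a number $R=O(L^2/\epsilon^2)$ suffices at the
coupling $\cJ=U/640L$.

We now ask whether a different drive could do better. If $K$ is realizable, then $K_0$ is an
average of matrices $U(V_u)_0$. Taking the scalar product with $K_0$ gives
\begin{equation}
\nF{K_0}^2\le UL\max_p\tr[K_0B(p)]\le rUL\nx{K_0}.
\label{overlap}
\end{equation}
For a typical sample this implies $\cJ\le(40r+o(1))\,U/L$.

The same inequality shows why delocalized orbitals are essential. In a term-by-term scheme each
orbital is supported on a bounded number of the original modes. The maximum in Eq.~\eqref{overlap}
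is then of the order of the largest coupling, $\gamma\sqrt{\ln L}$, and hence
$\cJ=O(UL^{-3/2}\sqrt{\ln L})$. The trap also has a definite role. On a uniform ring, any $J(t)$
conserves quasimomentum, which confines the effective couplings to a fixed subspace of dimension at
most $L^3$. Such a subspace holds only a fraction $O(1/L)$ of the squared norm of an SYK sample.

Equation \eqref{overlap} applies only to the lowest order in the inverse frequency. A slower drive
might exploit higher orders, and so we turn to the full dynamics. Let $\langle\cdot\rangle$ be the
normalized trace on the $N$-particle space and $\|Y\|_2=\langle Y^\dagger Y\rangle^{1/2}$. Let
$\sigma$ be the leading-order width of the SYK spectrum, given in Eq.~\eqref{sigma}. At filling
$\nu=N/L$ it is $\sigma\simeq\nu(1+s\nu)\cJ\sqrt{L/2}$.

\smallskip
\noindent\textbf{Theorem 2.} \emph{Let $2\le N\le L^2$ for bosons, or $2\le N\le L/2$ for fermions,
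and let $\cJ\ge CU/L$ with $C=2\times10^4$. With probability tending to one as $L\to\infty$, the SYK
sample $K$ has the following property. For every Hamiltonian}
\begin{equation}
H(t)=\sum_{ij}h_{ij}(t)\,a_i^\dagger a_j+U(t)\hat V,\qquad|U(t)|\le U,
\label{general}
\end{equation}
\emph{the propagator $F(t)$ satisfies}
\begin{equation}
\min_\varphi\|F(t)-e^{i\varphi}e^{-i\hat Kt}\|_2>\frac1{10}
\quad\text{\emph{for all}}\ \ \frac14\le\sigma t\le\frac12 .
\label{nogo}
\end{equation}

The matrix $h(t)$ may depend on the sample, and may have any range, strength and time dependence.
A periodic drive of frequency $\omega\ge4\pi\sigma$ has a stroboscopic time in this window. This
condition on $\omega$ is the natural one if the bulk of the spectrum is to fit in one Floquet zone.
At fixed filling and $\cJ\sim U/L$ it includes frequencies as low as $U/\sqrt L$, far outside the
regime $\omega\gg U$.

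The proof is a counting argument. Any evolution under Eq.~\eqref{general} in this window can be
approximated by $O(U^2/\cJ^2)$ interaction steps, each described by $O(L^2)$ bits. Correlating with
a Gaussian sample requires of order $L^4$ bits, which forces $U/\cJ\gtrsim L$.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|}
\hline
Drive & Coupling $\cJ$ of a typical sample\\
\hline\hline
Uniform hopping on a ring & Not realizable\\
Term by term & $O(UL^{-3/2}\sqrt{\ln L})$\\
Global hopping in a trap & $U/640L$ attained\\
Any single-particle drive & $O(U/L)$\\
\hline
\end{tabular}
\caption{Exact simulation of the dense SYK model at large $L$. The first three rows refer to the
high-frequency limit. The last holds at any frequency, in the sense of Theorem 2.}
\label{summary}
\end{center}
\end{table}

\textit{Concluding remarks.---}
Table~\ref{summary} collects our results. Kinetic driving can produce the SYK Hamiltonian exactly,
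and one global control already attains the best scaling available to any single-particle drive.
For bosons the construction uses no property of the lattice other than the ability to generate
orbital rotations.

The results concern scaling, and their practical limits should be stated. The constants have not
been optimized and are far apart, so the proven advantage over term-by-term schemes is asymptotic.
The waveform is much more elaborate than the sinusoid of Ref.~\cite{CSSG}. The hierarchy
$\Delta\gg\omega\gg U$ must also fit below the band gap, which the single-band model
\eqref{hubbard} does not describe. Finding the sharp constant, and short waveforms for small chains,
are open problems.

Finally, Theorem 2 concerns the simulation of a given dense sample. It does not exclude
reproducing selected averaged properties at a higher energy scale, as sparse and low-rank models
aim to do \cite{sparse,lowrank}. It is therefore consistent with the finite-size agreement reported
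in Ref.~\cite{CSSG}.

\appendix
\renewcommand{\theequation}{EM\arabic{equation}}
\setcounter{equation}{0}
\begin{center}{\bf End Matter}\end{center}

{\em The traceless part -- }
Let $Q$ be a projector of rank $d\ge3$, and set $D_d=d(d+s)/2$. The normalized isotropic
interaction on its range is $\rho_Q=\Pi(Q\otimes Q)/D_d$. For $A=QAQ$ one has
\[
\tr_2[\Pi(A\otimes Q)\Pi]=\tfrac14[(d+2s)A+(\tr A)Q].
\]
Hence a matrix $K$ supported on $Q\otimes Q$, with $\tau=\tr_2K$, becomes traceless on subtracting
$\Pi(A\otimes Q)\Pi$ with
\begin{equation}
A=\frac{4\tau}{d+2s}-\frac{2(\tr\tau)\,Q}{(d+s)(d+2s)} .
\label{Aformula}
\end{equation}
For $Q=\id$ this is Eq.~\eqref{split}, an orthogonal decomposition.

We also associate with $K$ the map $\mathcal K(A)=\tr_2[K(\id\otimes A)]$ on Hermitian matrices. It
is self-adjoint because $XKX=K$, and $\mathcal K(\id)=0$ when $K$ is traceless. Diagonalizing $A$ and
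$A'$ gives
\begin{equation}
|\tr[K(A'\otimes A)]|\le\nx K\|A'\|_1\|A\|_1 ,
\label{basic}
\end{equation}
where $\|\cdot\|_1$ is the trace norm. Thus $\|\mathcal K(A)\|\le\nx K\|A\|_1$.

\bigskip
{\em Programming a single block -- }
The following lemma is an identical-particle counterpart of the separable neighborhoods of the
maximally mixed state \cite{GB,ASY}. Measuring along a random vector is the standard mechanism
behind entanglement-breaking channels \cite{HSR}. Here we combine it with the square root of a map,
which cancels the terms nonlinear in the target.

\smallskip
\noindent\textbf{Lemma.} \emph{Let $\lambda_d=D_d(4+s+3/d)$. If $K$ is traceless, is supported on
$Q\otimes Q$, and has $\nx K\le1/(d\lambda_d)$, then there is a random block $p\le Q$, taking finitely
many values, such that}
\begin{equation}
\E B(p)=\rho_Q+K,\qquad \E p=rQ/d .
\label{lemma}
\end{equation}

To prove this we work on the range of $Q$. Put $Y=\lambda_dK$, with associated map $\mathcal Y$.
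Equation \eqref{basic} and $\|A\|_1\le d\|A\|$ give $\|\mathcal Y^k(A)\|\le\|A\|_1/d$ for all $k\ge1$.
Since $\sum_{k\ge1}|\binom{1/2}{k}|=1$, the series
\[
\mathcal S=\sqrt{1+\mathcal Y}=1+\sum_{k\ge1}\binom{1/2}{k}\mathcal Y^k
\]
converges absolutely. The map $\mathcal S$ is self-adjoint, fixes $\id$, and obeys
$\|\mathcal S(A)-A\|\le\|A\|_1/d$. For every unit vector $x$, therefore,
\[
\Sigma=\mathcal S(xx^\dagger)+\id/d\ \ge\ 0 .
\]

Now let $x$ be uniformly distributed, so that
$\E\,xx^\dagger\otimes xx^\dagger=(\id+X)/[d(d+1)]$. Writing $X=\sum_\mu T_\mu\otimes T_\mu$ in an
orthonormal Hermitian basis, we find
\[
(\mathcal S\otimes\mathcal S)(X)=\sum_\mu\mathcal S^2(T_\mu)\otimes T_\mu=X+Y .
\]
It follows that $\E\,\Sigma\otimes\Sigma=(\id+X+Y)/[d(d+1)]+3\id/d^2$. Using $\Pi X=s\Pi$,
\begin{equation}
\E\,\Pi(\Sigma\otimes\Sigma)=\frac{\lambda_d}{d(d+1)}\,(\rho_Q+K).
\end{equation}

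Each $\Pi(\Sigma\otimes\Sigma)$ is a nonnegative combination of matrices $B(p)$. For bosons, Wick's
theorem gives $2\Pi(\Sigma\otimes\Sigma)=\E\,yy^\dagger\otimes yy^\dagger$, where $y$ is a circular
complex Gaussian vector of covariance $\Sigma$. For fermions, a decomposition
$\Sigma=\sum_i\mu_ie_i$ into orthogonal rank-one projectors gives
$\Pi(\Sigma\otimes\Sigma)=\sum_{i<j}\mu_i\mu_jB(e_i+e_j)$.

As $\rho_Q+K$ and all the $B(p)$ have unit trace, the former is a convex combination of the latter.
By Carath\'eodory's theorem finitely many terms suffice. Taking the partial trace, with
$\tr_2B(p)=p/r$, gives the second identity in Eq.~\eqref{lemma}.

\bigskip
{\em Programming many blocks at once -- }
We choose $m$ orthogonal blocks $p_0,\dots,p_{m-1}$ in succession. Let $P_k=\sum_{j<k}p_j$ and
$Q_k=\id-P_k$, with $d_k=L-rk$ and $\delta_k=rk/L$. Given the earlier blocks, $p_k$ is drawn from the
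Lemma on the range of $Q_k$, for a traceless matrix $K_k$ specified below. By induction,
Eq.~\eqref{lemma} gives
\begin{equation}
\E P_k=\delta_k\id .
\label{isotropy}
\end{equation}
Let $\rho_k=\rho_{Q_k}$. Expanding $\Pi(Q_k-p_k)^{\otimes2}$, and using
$(1-2r/d)D_d+1=D_{d-r}$, we also obtain
\begin{equation}
\E\rho_{k+1}=\E\rho_k+\E K_k/D_{d_{k+1}} .
\label{recursion}
\end{equation}

To form a frame $u$, we place the orbitals of $p_k$ on site $k+1$ for bosons, and on sites $3k+2$
and $3k+3$ for fermions. The remaining sites carry a Haar-random orthonormal basis of the range of
$Q_m$. For bosons these sites contribute $(L-m)\rho_m$ on average.

For fermions, provided $3m+1\le L$, there are $L-1-3m$ bonds between two random orbitals, each
contributing $\rho_m$. There are also $2m$ bonds joining a block orbital to a random one. Together
these contribute $(2/d_m)\Pi(P_m\otimes Q_m)\Pi$, which has the same traceless part as
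$-(d_m-1)\rho_m$. The net coefficient of $\rho_m$ is $-m$.

In both cases, therefore, $\E V_u$ has the same traceless part as $\sum_k\E B(p_k)+b\,\E\rho_m$,
with $b=L-m$ for bosons and $b=-m$ for fermions. Inserting Eqs.~\eqref{lemma} and
\eqref{recursion}, and noting that $(\rho_0)_0=0$, yields the exact relation
\begin{equation}
\E(V_u)_0=\sum_{k=0}^{m-1}w_k\,\E K_k,\qquad w_k=1+\frac{m-1-k+b}{D_{d_{k+1}}} .
\label{weights}
\end{equation}

For $5\le L<16$ we take $m=1$. Then $w_0\ge2/3$ and $\lambda_L\le85L$. The Lemma shows that
$\mathcal C$ contains every traceless matrix of norm at most $2/(255L^2)$, which proves
Eq.~\eqref{ball} for these sizes.

For $L\ge16$ we take $m=\lfloor L/(16r)\rfloor+1$, so that $\delta_k\le1/16$ for $k<m$. For bosons
$w_k\ge1$, and for fermions $w_k\ge1-m/D_{d_m}\ge63/64$. Moreover $d\lambda_d\le3L^3/r$ for all
$d\le L$.

Fix a traceless $G$ with $\nx G\le1$, and let $\mathcal G$ be its map. Let $G_k$ be the traceless
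part, within the range of $Q_k$, of $\tilde G_k=Q_k^{\otimes2}GQ_k^{\otimes2}$. Since
$\mathcal G(\id)=0$,
\[
\tr_2\tilde G_k=-Q_k\mathcal G(P_k)Q_k,\qquad\tr\tilde G_k=\tr[G(P_k\otimes P_k)].
\]
By Eq.~\eqref{basic} these have size at most $\delta_kL$ and $(\delta_kL)^2$. For $1\le k<m$ both
$d_k+s$ and $d_k+2s$ are at least $7L/8$. Equation \eqref{Aformula} thus gives
\begin{equation}
\nx{G_k-\tilde G_k}\le\tfrac{32}{7}\delta_k+\tfrac{128}{49}\delta_k^2\le5\delta_k ,
\label{correction}
\end{equation}
and so $\nx{G_k}\le21/16$. We may therefore choose
\[
K_k=\kappa\,G_k/w_k,\qquad\kappa=r/(4L^3),
\]
since $\nx{K_k}\le r/(3L^3)$ as the Lemma requires. By Eq.~\eqref{weights}, $\mathcal C$ contains
$m\kappa\bar G$, where $\bar G=m^{-1}\sum_k\E G_k$.

We next show that $\bar G$ is close to $G$. For a unit vector $x$ write
\[
Z_x=Q_kxx^\dagger Q_k-xx^\dagger=-P_kxx^\dagger-Q_kxx^\dagger P_k .
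\]
Then $\|Z_x\|_1\le2|P_kx|$, and Eq.~\eqref{isotropy} gives $\E\|Z_x\|_1^2\le4\delta_k$. It also gives
$\E Z_x=-2\delta_kxx^\dagger+\E P_kxx^\dagger P_k$, so that $\|\E Z_x\|_1\le3\delta_k$. The
expectation value of $\tilde G_k-G$ in the state $x\otimes y$ is
\[
\tr\big[G\,(Z_x\otimes yy^\dagger+xx^\dagger\otimes Z_y+Z_x\otimes Z_y)\big].
\]
By Eq.~\eqref{basic} and the Cauchy-Schwarz inequality, its average has modulus at most
$(3+3+4)\delta_k$. With Eq.~\eqref{correction} we obtain $\nx{\E G_k-G}\le15\delta_k$. The mean of the
$\delta_k$ is at most $1/32$, and hence $\nx{\bar G-G}<1/2$.

The remaining error is removed by iteration. Set $G^{(0)}=G$ and
$G^{(i+1)}=2(G^{(i)}-\bar G^{(i)})$. Every $G^{(i)}$ is traceless with norm at most one, and
$G=\sum_{i\ge0}2^{-i}\bar G^{(i)}$. Since $\mathcal C$ is closed and convex,
\[
\frac{m\kappa}{2}\,G=\sum_{i\ge0}2^{-i-1}\,m\kappa\bar G^{(i)}\in\mathcal C .
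\]
Finally $m\kappa/2\ge1/(128L^2)$, which proves Eq.~\eqref{ball}.

\bigskip
{\em Size of an SYK sample -- }
Each independent coupling occupies at most eight entries of $K$. The Cauchy-Schwarz inequality and
Eq.~\eqref{syk} then give, for Hermitian $W$,
\begin{equation}
\mathrm{Var}\,\tr(KW)\le\gamma^2\nF W^2 .
\label{cov}
\end{equation}
The same bound holds for the projection $K_0$. This projection removes $L^2$ dimensions, and so
$\E\nF{K_0}^2=[1+O(1/L)]\gamma^2L^4/8$. Gaussian concentration \cite{BLM} shows that
$\nF{K_0}^2=[1+o(1)]\gamma^2L^4/8$ in probability.

Consider the Gaussian process $\zeta_{xy}=\langle x\otimes y|K_0|x\otimes y\rangle$. By
Eq.~\eqref{cov} its variance is at most $\gamma^2$, and
\begin{align*}
\E(\zeta_{xy}-\zeta_{x'y'})^2&\le2\gamma^2\big(1-|x^\dagger x'|^2|y^\dagger y'|^2\big)\\
&\le2\gamma^2\big(|x-x'|^2+|y-y'|^2\big).
\end{align*}
The last line is the mean square increment of $\sqrt2\gamma(g\cdot x+g'\cdot y)$, where $g$ and $g'$
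are independent standard Gaussian vectors in $\mathbb R^{2L}$. The Sudakov-Fernique inequality
\cite{vershynin} states that smaller increments imply a smaller expected maximum. Thus
$\E\max\zeta\le4\gamma\sqrt L$.

By Gaussian concentration, the maximum exceeds its mean by $\gamma\sqrt L$ with probability at most
$e^{-L/2}$. Treating $-\zeta$ in the same way, we find $\nx{K_0}\le5\gamma\sqrt L=5\cJ/L$ with
probability at least $1-2e^{-L/2}$. This completes the proof of Theorem 1.

\bigskip
{\em Construction of the waveform -- }
If $K$ is realizable, Carath\'eodory's theorem gives $R\le L^4$ frames $u_q$ and probabilities
$\theta_q$ such that
\[
\hat K=U\sum_q\theta_q\,\hat u_q\hat V\hat u_q^\dagger+\hat h
\]
on the $N$-particle space. Here $\hat u$ is the many-body action of $u$, and $\hat h$ is the one-body
operator fixed by Eq.~\eqref{split}. We put $\Lambda=U\|\hat V\|+\|\hat h\|$, which is
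$O(N^2(U+\|K\|))$ by Eq.~\eqref{Aformula}.

We use the averaging bound
\begin{equation}
\big\|\mathcal Te^{-i\int Y dt}-e^{-i\int Ydt}\big\|\le\Big(\int\|Y\|\,dt\Big)^2 .
\label{averaging}
\end{equation}
It holds because each unitary differs from $1-i\int Ydt$ by at most half the right-hand side. The
ideal cycle $e^{-i\hat hT}\prod_q\hat u_qe^{-i\theta_qTU\hat V}\hat u_q^\dagger$ therefore differs from
$e^{-i\hat KT}$ by at most $\Lambda^2T^2$. It contains $R+1$ orbital rotations, which we may take in
$\mathrm{SU}(L)$ at the cost of a global phase.

Any unitary is a diagonal matrix times $L$ layers of two-site unitaries on disjoint bonds
\cite{clements}. Moving all phases into the diagonal factor puts these two-site unitaries in
$\mathrm{SU}(2)$. The diagonal factor then has unit determinant, and is a product of two further
such layers. By Euler's decomposition each layer requires three hopping pulses of area at most
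$\pi$. One cycle thus uses $S=3(L+2)(R+1)$ pulses.

We give each pulse the duration $t_p=\eta T/S$, and shorten the waiting times by the factor
$1-\eta$. We choose $1/\eta$ to be an integer and $t_p$ a multiple of $2\pi/\Delta$. The frame rotating
with the trap then coincides with the laboratory frame at stroboscopic times. In this frame $\hat V$
is unchanged, while $a_{j+1}^\dagger a_j$ acquires the phase $e^{ij\Delta t}$. Averaged over any
interval of length $2\pi/\Delta$, the hopping term with the waveform \eqref{wave} is exactly
$\sum_jz_ja_{j+1}^\dagger a_j+\mathrm{H.c.}$

Neglecting $\hat V$ during the pulses, and restoring the waiting times, changes the cycle by at most
$2\eta\Lambda T$. Since $|z_j|\le\pi/t_p$, the hopping term has norm at most $4\pi NL/t_p$. Replacing
it by its average costs at most $32\pi^3N^2L^2/(\Delta t_p)$ per pulse, by Eq.~\eqref{averaging}.
Adding these errors over $n$ periods gives Eq.~\eqref{error}.

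\bigskip
{\em Many-body norms of the target -- }
We now prepare the proof of Theorem 2. Under $\mathrm U(L)$, two-body matrices decompose into three
inequivalent irreducible representations: constants, one-body terms with $\tr A=0$, and traceless
matrices. By Schur's lemma, $\|\hat K\|_2=\alpha_1\nF K$ on the second and
$\|\hat K\|_2=\alpha\nF K$ on the third. Evaluating these on $a_2^\dagger a_1$ and
$a_3^\dagger a_4^\dagger a_2a_1$, and counting Fock states, gives
\begin{align*}
\alpha_1^2&=\frac{4(N-1)^2}{L+2s}\langle n_1(1+sn_2)\rangle
=\frac{4(N-1)^2N(L+sN)}{L(L+s)(L+2s)},\\
\alpha^2&=4\langle n_1n_2(1+sn_3)(1+sn_4)\rangle\\
&=\frac{4N(N-1)(L+sN)(L+sN+s)}{L(L+s)(L+2s)(L+3s)} .
\end{align*}
In the stated range of $N$ we have $\alpha_1^2\le(L+3)\alpha^2$. We define
\begin{equation}
\sigma^2=\alpha^2\gamma^2L^4/8=\alpha^2\cJ^2L/8 ,
\label{sigma}
\end{equation}
and write $\hat K=H_0+H_1+\mathrm{const}$, where $H_0=\hat K_0$.

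In what follows $o(1)$ denotes convergence to zero in probability, uniformly for $\sigma t\le1/2$.
We have $\|H_0\|_2=[1+o(1)]\sigma$, while Eq.~\eqref{cov} gives
$\E\|H_1\|_2^2\le\alpha_1^2\gamma^2L^2=O(\sigma^2/L)$. By Duhamel's formula, $e^{-i\hat Kt}$ is within
$t\|H_1\|_2=o(1)$ of $e^{-iH_0t}$ in the norm $\|\cdot\|_2$, up to a phase.

We also need a lower bound on $f(t)=\langle H_0\sin H_0t\rangle$. By Eq.~\eqref{cov}, adding an
independent Gaussian to $K_0$ turns it into an isotropic traceless Gaussian matrix of variance
$\gamma^2$ in each direction. Call the resulting Hamiltonian $H'$. Since $\mathrm U(L)$ acts
irreducibly on the $N$-particle space, $\E H'^2$ is a scalar, and it is at most
$\alpha^2\gamma^2D_L^2$. Jensen's inequality and Wick's theorem then give
\[
\E\langle H_0^4\rangle\le\E\langle H'^4\rangle\le3(\alpha^2\gamma^2D_L^2)^2=[12+o(1)]\sigma^4 .
\]
In the second step the crossing contraction is bounded by a noncrossing one, using the
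Cauchy-Schwarz inequality. As $x\sin x\ge x^2-x^4/6$, it follows that
$\E f\ge\sigma[\sigma t-2(\sigma t)^3-o(1)]$.

The gradient of $f$ with respect to $K_0$ has norm at most $2\alpha t\|H_0\|_2$. The Gaussian
Poincar\'e inequality \cite{BLM} thus gives
$\mathrm{Var}f\le4\gamma^2\alpha^2t^2\E\|H_0\|_2^2=O(\sigma^2/L^4)$. Since also
$|f'(t)|\le\|H_0\|_2^2$, the concentration is uniform in $t$, and
\begin{equation}
f(t)\ge[7/32-o(1)]\,\sigma\quad\text{for }1/4\le\sigma t\le1/2 .
\label{fbound}
\end{equation}

\bigskip
{\em The bound at arbitrary frequency -- }
We cover all driven evolutions by a finite set that does not depend on the sample. The method
combines Maurey's sampling argument \cite{vershynin} with the random product formulas of
Ref.~\cite{campbell}.

An $\epsilon$-net of $\mathrm U(L)$ in operator norm needs at most $(1+2/\epsilon)^{2L^2}$ points
\cite{vershynin}. Let $\mathcal N$ be such a net with $\epsilon=1/5$. We claim that
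\begin{equation}
\pm(V_u)_0\in\mathrm{conv}\{\pm2(V_{u'})_0:\ u'\in\mathcal N\}\quad\text{for all }u .
\label{net}
\end{equation}
For Hermitian $W$, let $g(u)=\tr[W(V_u)_0]$ attain its largest modulus at $u_*$. Some point of
$\mathcal N$ has the form $u'=u_*e^{iA}$ with $\|A\|\le2\arcsin(1/10)<1/4$. The function
$\xi\mapsto g(u_*e^{i\xi A})$ is a finite sum of exponentials with frequencies in $[-1,1]$. By
Bernstein's inequality \cite{boas}, each derivative of such a function is bounded by its supremum,
which here is $|g(u_*)|$. The first derivative vanishes at $\xi=0$, so Taylor's theorem gives
$|g(u')|\ge|g(u_*)|/2$. As $W$ is arbitrary, Eq.~\eqref{net} follows by the separating hyperplane
theorem.

Now take any drive \eqref{general} and any time $t\le t_*=1/(2\sigma)$. We absorb the one-body part
of $\hat V$ into $h(t)$, and pass to the interaction picture. This gives
\[
F(t)=\hat w\,F',\qquad F'=\mathcal T\exp\Big[-i\int_0^{t_*}Y(t')\,dt'\Big],
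\]
where $w\in\mathrm U(L)$ also absorbs any global phase. The operator $Y(t')$ has two-body matrix
$U(t')(V_{u(t')})_0$ for $t'\le t$, and vanishes afterwards. In particular
$\|Y\|_2\le v=U\alpha\sqrt L$, and $t_*v=\sqrt2\,U/\cJ$.

Divide $[0,t_*]$ into $M$ intervals of length $\ell=t_*/M$, with propagators $F_\mu$ and mean
generators $\bar Y_\mu$. By Eq.~\eqref{net} there are independent random operators $Y_\mu$, with
matrices $\pm2U(V_{u'})_0$ and $u'\in\mathcal N$, such that $\E Y_\mu=\bar Y_\mu$. Here $\E$ refers to
this auxiliary randomness only. The Dyson expansion with remainder, and H\"older's inequality for
the normalized trace norm $\langle|\cdot|\rangle$, give
\begin{align*}
\big\langle|F_\mu-1+i\ell\bar Y_\mu|\big\rangle&\le\ell^2v^2/2,\\
\big\langle|\E e^{-i\ell Y_\mu}-1+i\ell\bar Y_\mu|\big\rangle&\le2\ell^2v^2 .
\end{align*}
Let $F''$ be the time-ordered product of the $e^{-i\ell Y_\mu}$. Its mean is a product of
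contractions. Telescoping, we obtain
\[
\E\|F'-F''\|_2^2\le2\big\langle|F'-\E F''|\big\rangle\le\frac{5t_*^2v^2}{M}=\frac{10U^2}{M\cJ^2} .
\]
For $M=\lceil25000\,U^2/\cJ^2\rceil$, some outcome therefore has $\|F'-F''\|_2\le1/50$.

We also replace $w$ by a point of a $1/(50N)$-net, which changes $\hat w$ by at most $1/50$. Every
driven propagator is thus within $1/25$ of a member of a fixed set $\mathcal F$ of unitaries, with
\begin{equation}
\ln|\mathcal F|\le5ML^2+2L^2\ln(1+100N).
\label{count}
\end{equation}

Suppose that Eq.~\eqref{nogo} fails for some drive and some $t$. Then some
$\tilde F\in\mathcal F$ lies within $1/10+1/25+o(1)$ of $e^{-iH_0t}$. Since
$\mathrm{Re}\,i\langle H_0e^{-iH_0t}\rangle=f(t)$, Eq.~\eqref{fbound} and the Cauchy-Schwarz
inequality imply
\[
\mathrm{Re}\,i\langle H_0\tilde F\rangle\ge\Big[\frac7{32}-\frac1{10}-\frac1{25}-o(1)\Big]\sigma>\frac{\sigma}{13},
\]
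outside an event of vanishing probability.

For fixed $\tilde F$, however, the left-hand side is a centered Gaussian. By Eq.~\eqref{cov} its
variance is at most $\alpha^2\gamma^2=8\sigma^2/L^4$. It exceeds $\sigma/13$ with probability at most
$e^{-L^4/2704}$. When $\cJ\ge2\times10^4\,U/L$, Eq.~\eqref{count} gives
$\ln|\mathcal F|\le L^4/3200+O(L^2\ln L)$. The union bound over $\mathcal F$ tends to zero, which
proves Theorem 2.

\end{document}
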